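\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\diag}{\mathcal D}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\oom}{{\bar\omega}}
\newcommand{\cocycle}[2]{A^{(#1)}_{#2}}
\newcommand{\pcocycle}[2]{A^{\epsilon\,(#1)}_{#2}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title[A short proof of Lyapunov exponent stability]
{A short proof of Hilbert space Lyapunov exponent stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Froyland, Gonz\'alez-Tokman and Quas proved that the Lyapunov exponents and
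Oseledets spaces of certain cocycles of compact operators on a Hilbert space
are stable under small additive Gaussian noise. We give a short proof of both
statements. Along a block of fixed length, small noise acts like a single
Gaussian perturbation of a finite matrix, and such a perturbation lowers the
expected logarithm of the determinant by at most a constant. The argument
needs no distinction between good and bad blocks. It also removes the decay
hypothesis on the cocycle, and so applies to every log-integrable cocycle of
compact operators.
\end{abstract}

\maketitle

\section{Introduction}

Do the Lyapunov exponents of a linear cocycle survive small errors in its
generator? The question matters whenever exponents or Oseledets spaces are
computed from an approximate model, as they are for the transfer operator
cocycles used to study transport. For arbitrary errors the answer is no.
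Bochi and Viana \cite{Bochi,BochiViana} showed that small, well-chosen
perturbations can make distinct exponents merge, and a collapse of the spectrum
occurs for transfer operators too \cite{GTQ21}. Positive results therefore
assume either some hyperbolicity, as in \cite{Crimmins}, or that the errors
are random.

For invertible matrices, stability of the exponents under random errors goes
back to Young \cite{Young} and to Ledrappier and Young \cite{LY}. Froyland,
Gonz\'alez-Tokman and Quas extended it to non-invertible matrices
\cite{FGTQ15}, and then to operators on a Hilbert space with exponentially
decaying entries, perturbed by Gaussian noise with faster decay \cite{FGTQ19}.
As far as we know, \cite{FGTQ19} contains the only previous proof of the
Hilbert space result. Following the strategy of \cite{LY}, it cuts an orbit
into good and bad blocks, estimates each kind separately, and joins them
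again. (Related gluing arguments appear in \cite{AFGTQ}.) With noise of size
$\ep$, each junction costs about $|\log\ep|$, so the blocks must lengthen as
$\ep\to0$. One must then control rare large perturbations, as well as the
escape of singular vectors to high modes.

Our proof has no cost at the junctions. We follow a $k\times k$ determinant,
namely that of the product restricted to the unperturbed fast space at the
initial time and projected onto the unperturbed fast space at the final time.
We switch on the noise one block at a time, starting from the last block.
A Gaussian perturbation of a $k\times k$ matrix lowers the expected
log-determinant by at most a constant depending on $k$, whatever its
covariance. On its own, this gives a bounded loss per step, which is too much.
The new observation is that for fixed $N$ and small $\ep$, the combined effect
of $N$ consecutive perturbations is close in total variation to \emph{one}
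Gaussian perturbation, uniformly over everything that happens after the block.
The loss is therefore bounded per block, and the loss per step is $O(1/N)$.

Several ingredients come from earlier work. The reduction to sums of exponents
ending at a gap is from \cite{LY}. Lemma~\ref{lem:det} is an $L^2$ version of
\cite[Lemma~13]{FGTQ19}, which is also proved by factoring a polynomial. The
covariance formula in Lemma~\ref{lem:tv} and the telescoping in the first step
of Proposition~\ref{prop:block} occur in
\cite[Lemma~3 and Proposition~14]{FGTQ19}. Comparing a log-determinant with
its value at zero noise is in the spirit of Herman's subharmonicity method
\cite{Herman}, and exchanging summands one by one is Lindeberg's device
\cite{Lindeberg}. That stability of the exponents implies stability of the
spaces is due to Ochs \cite{Ochs} for invertible matrices; see also \cite{BP}.
Like \cite[\S10]{FGTQ19}, we obtain this implication by bounding an expected
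loss of volume. All of these steps are proved below. Apart from textbook facts,
we quote only the sub-additive and multiplicative ergodic theorems.

\section{The model and principal results}\label{sec:model}

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a
probability space $(\Omega,\PP)$. Let $H$ be a real separable Hilbert space
with orthonormal basis $e_1,e_2,\ldots$, and let $K(H)$ be the space of compact
operators on $H$, with the operator norm. We fix a measurable map
$A\colon\Omega\to K(H)$ satisfying
\begin{equation}\label{eq:int}
\int\log^+\|A_\om\|\,d\PP(\om)<\infty,
\end{equation}
and put $\cocycle n\om=A_{\sigma^{n-1}\om}\cdots A_\om$.

To describe the noise, fix numbers $a_i>0$ with $\sum a_i^2<\infty$, and let
$\diag$ be the diagonal operator $\diag e_i=a_ie_i$. Let $\Delta$ be the random
operator whose entries are independent centred normal variables, the $(i,j)$
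entry having standard deviation $a_ia_j$. Its squared Hilbert--Schmidt norm has
mean $(\sum a_i^2)^2$, so $\Delta$ is almost surely compact and
$\E\|\Delta\|<\infty$. Write $\gamma$ for its law. We equip
$\bar\Omega=\Omega\times K(H)^\Z$ with the measure
$\bar\PP=\PP\times\gamma^\Z$ and with the ergodic transformation $\bar\sigma$,
the product of $\sigma$ and the left shift. For
$\oom=(\om,(\Delta_j)_{j\in\Z})$, the perturbed cocycle $A^\ep$ is given by
\[
\pcocycle n\oom=(A_{\sigma^{n-1}\om}+\ep\Delta_{n-1})\cdots(A_\om+\ep\Delta_0).
\]
Its generator also satisfies \eqref{eq:int}.

Let $\mu_1\ge\mu_2\ge\ldots\ge-\infty$ and $\mu^\ep_1\ge\mu^\ep_2\ge\ldots$ be
the Lyapunov exponents of $A$ and $A^\ep$, repeated according to multiplicity.

\begin{thmx}\label{thm:exponents}
For every $j\ge1$, we have $\mu_j^\ep\to\mu_j$ in $[-\infty,\infty)$ as
$\ep\to0$.
\end{thmx}

Let $\lambda_1>\lambda_2>\ldots$ be the distinct finite exponents of $A$, with
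multiplicities $d_1,d_2,\ldots$ and Oseledets spaces
$Y_1(\om),Y_2(\om),\ldots$. Put $D_0=0$ and $D_i=d_1+\ldots+d_i$. By
Theorem~\ref{thm:exponents}, if $\mathcal U_i$ is a bounded open interval
around $\lambda_i$ whose closure contains no other exponent of $A$, then for
small $\ep$ the perturbed exponents in $\mathcal U_i$ are exactly the
$\mu_j^\ep$ with $D_{i-1}<j\le D_i$. Let $Y_i^\ep(\oom)$ be the sum of their
Oseledets spaces. The distance $\angle(U,V)$ between two subspaces is the
Hausdorff distance between their unit spheres.

\begin{thmx}\label{thm:spaces}
For every finite exponent $\lambda_i$, we have
$\angle(Y_i^\ep(\oom),Y_i(\om))\to0$ in probability as $\ep\to0$.
\end{thmx}

The two main theorems of \cite{FGTQ19} are the special case in which
$a_i=3^{-i}$ and \eqref{eq:int} holds for the larger norm
$\big(\sum_{i,j}4^{i+j}\langle A_\om e_i,e_j\rangle^2\big)^{1/2}$.

Section~\ref{sec:notation} recalls the ergodic theorems, and
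Section~\ref{sec:single} gives two elementary facts about a single Gaussian
perturbation. These are combined in Section~\ref{sec:block} to give the main
estimate, which concerns one block. Theorems~\ref{thm:exponents} and
\ref{thm:spaces} are proved in Sections~\ref{sec:exponents} and
\ref{sec:spaces}.

\section{Notation and the multiplicative ergodic theorem}\label{sec:notation}

For a compact operator $B$ with singular values
$s_1(B)\ge s_2(B)\ge\ldots$, set $\Xi_k(B)=\log(s_1(B)\cdots s_k(B))$ and
$\Xi_0(B)=0$. Recall that $|s_j(B)-s_j(B')|\le\|B-B'\|$, and that composing $B$
with a contraction on either side does not increase its singular values. For a
finite-dimensional subspace $W$, let $J(B,W)=\Xi_{\dim W}(B|_W)$ be the
logarithm of the factor by which $B$ multiplies volumes in $W$.

The exponents are the almost sure limits
$\mu_j=\lim\frac1n\log s_j(\cocycle n\om)$. By the sub-additive ergodic
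theorem, $\Lambda_k=\mu_1+\ldots+\mu_k$ satisfies
\begin{equation}\label{eq:kingman}
\Lambda_k=\lim_{n\to\infty}\frac1n\int\Xi_k(\cocycle n\om)\,d\PP
=\inf_n\frac1n\int\Xi_k(\cocycle n\om)\,d\PP .
\end{equation}
We define $\Lambda_k^\ep$ in the same way for $A^\ep$, and set
$\Lambda_0=\Lambda_0^\ep=0$.

We use the following form of the multiplicative ergodic theorem
\cite[Theorem~2.10]{GTQ14}; see \cite{Ruelle,GTQ15} for the identification of
its exponents and multiplicities with those defined by singular values. We put
$\lambda_{i+1}=-\infty$ if $\lambda_i$ is the last finite exponent.

\begin{thm}\label{thm:met}
Each finite exponent $\lambda_i$ has finite multiplicity, and there is a
measurable splitting into closed subspaces
\[
H=Y_1(\om)\oplus\ldots\oplus Y_i(\om)\oplus F_i(\om),\qquad \dim Y_j(\om)=d_j,
\]
with the following properties for almost every $\om$.
\begin{enumerate}[(a)]
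\item $A_\om Y_j(\om)=Y_j(\sigma\om)$ and $A_\om F_i(\om)\subset F_i(\sigma\om)$.
\item $\frac1n\log\|\cocycle n\om v\|\to\lambda_j$ for each non-zero
$v\in Y_j(\om)$.
\item $\limsup\frac1n\log\|\cocycle n\om v\|\le\lambda_{i+1}$ for each
$v\in F_i(\om)$.
\end{enumerate}
\end{thm}

The theorem is usually stated over a Lebesgue space. This is no restriction,
since we may pass to the factor
$\om\mapsto(A_{\sigma^n\om})_{n\in\Z}\in K(H)^\Z$.

We record two standard consequences. First, (c) and the uniform boundedness
principle give
\begin{equation}\label{eq:slow}
\limsup_{n\to\infty}\tfrac1n\log\|\cocycle n\om|_{F_i(\om)}\|\le\lambda_{i+1}.
\end{equation}
Second, let $W(\om)=\bigoplus_{j\in I}Y_j(\om)$ for a finite set $I$. By the
finite-dimensional Oseledets theorem, applied to the restricted cocycle, the
singular values of $\cocycle n\om|_{W(\om)}$ grow at the rates $\lambda_j$,
$j\in I$, with multiplicities $d_j$. Now $J(\cocycle n\om,W(\om))$ is a
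Birkhoff sum of a function with integrable positive part. It is therefore
integrable, with
\begin{equation}\label{eq:volume}
\int J(\cocycle n\om,W(\om))\,d\PP=n\sum_{j\in I}d_j\lambda_j .
\end{equation}
We write $E_i(\om)=Y_1(\om)\oplus\ldots\oplus Y_i(\om)$ for the fast space, with
$E_0(\om)=\{0\}$. All of these facts apply equally to $A^\ep$.

\section{A single Gaussian perturbation}\label{sec:single}

Fix $k\ge1$ and set $C=2k^3$. For $k\times k$ matrices $M$ and $X$, with $M$
invertible, define the \emph{loss}
\[
\ell(M,X)=\log^+\frac{|\det M|}{|\det X|}\in[0,\infty].
\]
It is finite exactly when $X$ is invertible, and in that case
\begin{equation}\label{eq:triangle}
\ell(M,X')\le\ell(M,X)+\ell(X,X').
\end{equation}

\begin{lem}\label{lem:det}
Let $M$ be an invertible $k\times k$ matrix, and let $G$ be a random real
$k\times k$ matrix whose entries are jointly normal and centred, with arbitrary
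covariance. Then $\|\ell(M,M+G)\|_{L^2}\le C$.
\end{lem}

\begin{proof}
Let $Z$ be standard normal, with density $\varphi$. We claim that
\[
\PP(|1+bZ|<t)\le2t\qquad\text{for all $b\in\C$ and $t>0$.}
\]
We may assume $t\le\frac12$. Since $|1+bZ|\ge|1+\real(b)Z|$, we may also assume
that $b$ is real and non-zero. The density of $1+bZ$ at $x\ne1$ is
$u\varphi(u)/|x-1|$, where $u=|x-1|/|b|$. As $u\varphi(u)\le\frac14$, this
density is at most $\frac12$ on $[-\frac12,\frac12]$, which proves the claim.
It follows that
\[
\E\Big(\log^+\frac1{|1+bZ|}\Big)^2\le\int_0^\infty2s\cdot2e^{-s}\,ds=4 .
\]

For a fixed matrix $B$, we have $\det(M+ZB)/\det M=\prod_{i=1}^k(1+b_iZ)$, where
the $b_i$ are the eigenvalues of $M^{-1}B$. Hence
$\|\ell(M,M+ZB)\|_{L^2}\le2k$. Finally, $G$ has the law of
$\sum_{r=1}^{k^2}Z_rB_r$ for some fixed matrices $B_r$ and independent standard
normal variables $Z_r$. Add these terms to $M$ one at a time, applying the last
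bound conditionally on the earlier terms. Each partial sum is almost surely
invertible, and \eqref{eq:triangle} gives the bound $k^2\cdot2k$.
\end{proof}

We write $\dtv(X,X')=\sup_Q|\PP(X\in Q)-\PP(X'\in Q)|$ for the total variation
distance between the laws of $X$ and $X'$. Given a linear map
$V\colon\R^k\to H$, let $\Gamma_V$ be a random $k\times k$ matrix whose rows are
independent centred normal vectors with covariance $V^*\diag^2V$. Set
\[
\rho(V,V')=\dtv(\Gamma_V,\Gamma_{V'})\in[0,1].
\]
This function is lower semi-continuous, and hence measurable.

\begin{lem}\label{lem:tv}
Let $V,V'\colon\R^k\to H$ be linear.
\begin{enumerate}[(a)]
\item For every bounded linear map $\Phi\colon H\to\R^k$, we have
$\dtv(\Phi\Delta V,\Phi\Delta V')\le\rho(V,V')$.
\item If $V$ is injective, then $\rho(V,V')\to0$ as $V'\to V$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the entries of $\Delta$ are independent,
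\[
\Cov\big(\langle u,\Delta v\rangle,\langle u',\Delta v'\rangle\big)
=\langle\diag u,\diag u'\rangle\langle\diag v,\diag v'\rangle .
\]
Thus $\Phi\Delta V$ is a centred Gaussian matrix whose $(p,q)$ and $(p',q')$
entries have covariance $(\Phi\diag^2\Phi^*)_{pp'}(V^*\diag^2V)_{qq'}$. The same
is true of $T\Gamma_V$, where $T=(\Phi\diag^2\Phi^*)^{1/2}$, so these two
matrices have the same law. As $T$ does not depend on $V$, and applying a map
cannot increase total variation distance, (a) follows.

If $V$ is injective, then $V^*\diag^2V$ is positive definite. The density of
$\Gamma_{V'}$ therefore converges pointwise to that of $\Gamma_V$ as $V'\to V$,
and Scheff\'e's lemma gives (b).
\end{proof}

\section{Comparing perturbed and unperturbed blocks}\label{sec:block}

The next proposition is the main estimate. Its two essential features are that
the term $C+C^2$ does not depend on the length of the block, and that $\theta$
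does not depend on $\Phi$.

\begin{prop}\label{prop:block}
Let $A_0,\ldots,A_{N-1}$ be bounded operators on $H$, and put
$A_j^\ep=A_j+\ep\Delta_j$, where the $\Delta_j$ are independent copies of
$\Delta$. Given a linear map $V\colon\R^k\to H$, set $V_0=V_0^\ep=V$ and
\[
V_{j+1}=A_jV_j,\qquad V_{j+1}^\ep=A_j^\ep V_j^\ep,\qquad
\theta=\sum_{j=0}^{N-1}\E\,\rho(V_j,V_j^\ep).
\]
Then for every bounded linear map $\Phi\colon H\to\R^k$ such that $\Phi V_N$ is
invertible,
\[
\E\,\ell(\Phi V_N,\Phi V_N^\ep)\le C+C^2+N^2\theta .
\]
\end{prop}

\begin{proof}
Write $M=\Phi V_N$ and $L=\ell(M,\Phi V_N^\ep)$.

\emph{Step 1: a crude bound.}
Let $M_j=\Phi A_{N-1}^\ep\cdots A_j^\ep V_j$ for $0\le j\le N$, so that $M_N=M$
and $M_0=\Phi V_N^\ep$. Conditionally on $\Delta_{j+1},\ldots,\Delta_{N-1}$, the
matrix $M_{j+1}$ is fixed and
\[
M_j-M_{j+1}=\ep\,\Phi A_{N-1}^\ep\cdots A_{j+1}^\ep\Delta_jV_j
\]
is centred Gaussian. By Lemma~\ref{lem:det} and downward induction, each $M_j$
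is almost surely invertible and $\|\ell(M_{j+1},M_j)\|_{L^2}\le C$. Hence
\eqref{eq:triangle} gives
\begin{equation}\label{eq:crude}
\E L^2\le C^2N^2 .
\end{equation}

\emph{Step 2: the block is nearly Gaussian.}
Let $\Phi_j=\Phi A_{N-1}\cdots A_{j+1}$, with $\Phi_{N-1}=\Phi$. Iterating the
identity $V_{j+1}^\ep=A_jV_j^\ep+\ep\Delta_jV_j^\ep$ gives
\[
\Phi V_N^\ep=M+\ep\sum_{j=0}^{N-1}\Phi_j\Delta_jV_j^\ep .
\]
For $0\le m\le N$, define
\[
X_m=M+\ep\sum_{0\le j<m}\Phi_j\Delta_jV_j^\ep
+\ep\sum_{m\le j<N}\Phi_j\Delta_jV_j .
\]
Then $X_N=\Phi V_N^\ep$, while $X_0-M$ is centred Gaussian. For $m<N$, we can
write
\[
X_m=R+\ep\Phi_m\Delta_mV_m,\qquad X_{m+1}=R+\ep\Phi_m\Delta_mV_m^\ep ,
\]
where $R$ collects the remaining terms. Since $V_j^\ep$ depends only on
$\Delta_0,\ldots,\Delta_{j-1}$, neither $R$ nor $V_m^\ep$ involves $\Delta_m$.
Conditioning on $(\Delta_j)_{j\ne m}$ and applying Lemma~\ref{lem:tv}(a), we get
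$\dtv(X_m,X_{m+1})\le\E\,\rho(V_m,V_m^\ep)$. Summing over $m$ yields
\begin{equation}\label{eq:nearly}
\dtv(X_0,\Phi V_N^\ep)\le\theta .
\end{equation}

\emph{Step 3: truncation.}
We have $L\le\min(L,N^2)+L^2/N^2$. The last term has mean at most $C^2$ by
\eqref{eq:crude}. The function $\min(\ell(M,\cdot),N^2)$ takes values in
$[0,N^2]$, so \eqref{eq:nearly} and Lemma~\ref{lem:det} give
\[
\E\min(L,N^2)\le\E\,\ell(M,X_0)+N^2\theta\le C+N^2\theta .\qedhere
\]
\end{proof}

\section{Convergence of the Lyapunov exponents}\label{sec:exponents}

This section proves Theorem~\ref{thm:exponents}.

\subsection{Upper semi-continuity}
Fix $n$ and $k$. As $\ep\to0$, we have $\pcocycle n\oom\to\cocycle n\om$ in norm,
and so $\Xi_k(\pcocycle n\oom)\to\Xi_k(\cocycle n\om)$. For $\ep\le1$, these
functions are bounded above by the integrable function
$k\sum_{j<n}\log(1+\|A_{\sigma^j\om}\|+\|\Delta_j\|)$. Fatou's lemma gives
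\begin{equation}\label{eq:fatou}
\limsup_{\ep\to0}\int\Xi_k(\pcocycle n\oom)\,d\bar\PP
\le\int\Xi_k(\cocycle n\om)\,d\PP .
\end{equation}
Together with \eqref{eq:kingman}, this shows that
$\limsup_{\ep\to0}\Lambda_k^\ep\le\Lambda_k$ for every $k$.

\subsection{Lower semi-continuity at a gap}
Let $k=D_i$, where $\lambda_i$ is finite. Choose isometries
$U_\om\colon\R^k\to H$ with range $E_i(\om)$, depending measurably on $\om$. For
instance, apply the Gram--Schmidt process to the orthogonal projections of
$e_1,e_2,\ldots$ onto $E_i(\om)$.

Fix a block length $N$. Let $\theta_N^\ep(\om)$ be the quantity $\theta$ of
Proposition~\ref{prop:block} for the operators
$A_\om,\ldots,A_{\sigma^{N-1}\om}$ and the map $V=U_\om$. Each
$\cocycle j\om U_\om$ is injective by Theorem~\ref{thm:met}(a). So
Lemma~\ref{lem:tv}(b) and bounded convergence give
\begin{equation}\label{eq:theta}
\Theta_N^\ep:=\int\theta_N^\ep\,d\PP
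=\sum_{j=0}^{N-1}\int\rho\big(\cocycle j\om U_\om,\pcocycle j\oom U_\om\big)
\,d\bar\PP\longrightarrow0
\end{equation}
as $\ep\to0$.

Now take $n$ consecutive blocks, and switch on the noise in all but the first
$r$ of them. That is, for $0\le r\le n$ consider the $k\times k$ matrix
\[
T_r=U_{\sigma^{nN}\om}^*\;\pcocycle{(n-r)N}{\bar\sigma^{rN}\oom}\;
\cocycle{rN}\om\,U_\om .
\]
The matrix $T_n$ is invertible, and
\begin{equation}\label{eq:ends}
\log|\det T_n|=J(\cocycle{nN}\om,E_i(\om)),\qquad
\log|\det T_0|\le\Xi_k(\pcocycle{nN}\oom).
\end{equation}

To compare $T_{r+1}$ with $T_r$, put $\om'=\sigma^{rN}\om$. By equivariance,
$\cocycle{rN}\om U_\om=U_{\om'}K$ for an invertible matrix $K$ depending only on
$\om$ and $r$. Setting
$\Phi=U_{\sigma^{nN}\om}^*\pcocycle{(n-r-1)N}{\bar\sigma^{(r+1)N}\oom}$, we have
\[
T_{r+1}=\Phi\,\cocycle N{\om'}U_{\om'}K,\qquad
T_r=\Phi\,\pcocycle N{\bar\sigma^{rN}\oom}U_{\om'}K .
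\]
Condition on $\om$ and on the $\Delta_j$ with $j\ge(r+1)N$. This fixes $\Phi$ and
$T_{r+1}$, and leaves the law of $\Delta_{rN},\ldots,\Delta_{(r+1)N-1}$
unchanged. The factor $K$ cancels in $\ell(T_{r+1},T_r)$. Hence, whenever
$T_{r+1}$ is invertible, Proposition~\ref{prop:block} bounds the conditional
mean of this loss by $C+C^2+N^2\theta_N^\ep(\om')$. By downward induction, every
$T_r$ is almost surely invertible, and since $\sigma$ preserves $\PP$,
\[
\int\ell(T_{r+1},T_r)\,d\bar\PP\le C+C^2+N^2\Theta_N^\ep .
\]

We have $\log|\det T_0|\ge\log|\det T_n|-\sum_{r<n}\ell(T_{r+1},T_r)$.
Integrating, and using \eqref{eq:ends} and \eqref{eq:volume}, we obtain
\[
\int\Xi_k(\pcocycle{nN}\oom)\,d\bar\PP
\ge nN\Lambda_k-n\big(C+C^2+N^2\Theta_N^\ep\big).
\]
Dividing by $nN$ and letting $n\to\infty$ gives
\[
\Lambda_k^\ep\ge\Lambda_k-\frac{C+C^2}N-N\Theta_N^\ep .
\]
Let $\ep\to0$, using \eqref{eq:theta}, and then let $N\to\infty$. We conclude
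that $\liminf_{\ep\to0}\Lambda_k^\ep\ge\Lambda_k$.

\subsection{Combining the inequalities}
We have shown that $\Lambda_{D_i}^\ep\to\Lambda_{D_i}$ for every finite
$\lambda_i$. On the range $D_{i-1}\le k\le D_i$, the sequence $\Lambda_k$ is
affine and the sequence $\Lambda_k^\ep$ is concave. The lower bound therefore
extends from the endpoints to the whole range. Thus $\Lambda_k^\ep\to\Lambda_k$
whenever $\mu_k$ is finite, and taking differences gives $\mu_k^\ep\to\mu_k$.
If $\mu_k=-\infty$, then $k\mu_k^\ep\le\Lambda_k^\ep\to-\infty$ by upper
semi-continuity. This proves Theorem~\ref{thm:exponents}.\qed

\section{Convergence of the Oseledets spaces}\label{sec:spaces}

To prove Theorem~\ref{thm:spaces}, we show that over a suitable finite time all
vectors of $Y_i^\ep$ grow at a rate close to $\lambda_i$. This forces their
components in the faster and slower unperturbed spaces to be small.

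Fix $i$, and write $\lambda=\lambda_i$, $d=d_i$ and $k=D_i$. For small $\ep$, let
$Y^\ep=Y_i^\ep(\oom)$, and let $E^\ep\supset Y^\ep$ be the $k$-dimensional sum of
the Oseledets spaces at $\oom$ belonging to $\mu_1^\ep,\ldots,\mu_k^\ep$. All
limits below are taken as $\ep\to0$.

For each fixed $n$, we have \eqref{eq:fatou}, and
$\|\pcocycle n\oom-\cocycle n\om\|\to0$ in probability. We may therefore choose
$n=n(\ep)\to\infty$ so slowly that $B=\pcocycle n\oom$ and $B_0=\cocycle n\om$
satisfy
\begin{gather}
\bar\PP\big(\|B-B_0\|>e^{-n^2}\big)\to0,\label{eq:close}\\
\limsup\frac1n\int\Xi_j(B)\,d\bar\PP\le\Lambda_j\qquad(j=k-1,k).
\label{eq:upper}
\end{gather}
By \eqref{eq:close}, $\frac1n\log s_k(B)\to\lambda$ in probability.

\begin{lem}\label{lem:rates}
The random variables
\[
\alpha=\frac1n\log\min_{v\in E^\ep,\,\|v\|=1}\|Bv\|
\quad\text{and}\quad
\beta=\frac1n\log\max_{v\in Y^\ep,\,\|v\|=1}\|Bv\|
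\]
both converge to $\lambda$ in probability.
\end{lem}

\begin{proof}
The singular values of $B|_{E^\ep}$ are at most the corresponding singular values
of $B$, and the smallest of them is $e^{n\alpha}$. Hence
\begin{equation}\label{eq:alpha}
J(B,E^\ep)-\Xi_{k-1}(B)\le n\alpha\le\log s_k(B),
\end{equation}
and so
\[
0\le\tfrac1n\log s_k(B)-\alpha\le\tfrac1n\big(\Xi_k(B)-J(B,E^\ep)\big).
\]
By \eqref{eq:volume}, the mean of $\frac1nJ(B,E^\ep)$ is $\Lambda_k^\ep$, which
tends to $\Lambda_k$ by Theorem~\ref{thm:exponents}. By \eqref{eq:upper}, the
mean of the right side therefore tends to $0$, and Markov's inequality gives
$\alpha\to\lambda$ in probability. Integrating the first inequality in
\eqref{eq:alpha} also gives
$\liminf\int\alpha\,d\bar\PP\ge\Lambda_k-\Lambda_{k-1}=\lambda$.

The $d$ singular values of $B|_{Y^\ep}$ are all at least $e^{n\alpha}$, and the
largest is $e^{n\beta}$. Thus
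\[
0\le\beta-\alpha\le\tfrac1nJ(B,Y^\ep)-d\alpha .
\]
The mean of $\frac1nJ(B,Y^\ep)$ is $\mu_{k-d+1}^\ep+\ldots+\mu_k^\ep$, which tends
to $d\lambda$. So the mean of the right side again tends to $0$, and
$\beta-\alpha\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Let $P_\om$ and $Q_\om$ be the projections onto the first and last summands of
$H=E_{i-1}(\om)\oplus Y_i(\om)\oplus F_i(\om)$. They are bounded, and by
equivariance
\[
B_0P_\om=P_{\sigma^n\om}B_0,\qquad B_0Q_\om=Q_{\sigma^n\om}B_0 .
\]
Choose $\delta>0$ with $\lambda_{i+1}<\lambda-2\delta$ and, if $i>1$, with
$\lambda_{i-1}>\lambda+2\delta$. With probability tending to $1$, all of the
following hold.
\begin{enumerate}[(i)]
\item $\lambda-\delta\le\alpha\le\beta\le\lambda+\delta$ and
$\|B-B_0\|\le e^{n(\lambda-2\delta)}$.
\item $\|B_0v\|\ge e^{n(\lambda+2\delta)}\|v\|$ for all $v\in E_{i-1}(\om)$, and
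$\|B_0v\|\le e^{n(\lambda-2\delta)}\|v\|$ for all $v\in F_i(\om)$.
\item $\|P_{\sigma^n\om}\|$, $\|Q_{\sigma^n\om}\|$ and $\|Q_\om\|$ are at most $n$.
\end{enumerate}
Indeed, (i) follows from Lemma~\ref{lem:rates} and \eqref{eq:close}. Part (ii)
follows from the growth rates of the singular values on $E_{i-1}$ and from
\eqref{eq:slow}. Part (iii) holds because the laws of these norms do not depend
on $n$.

On this event, every unit vector $y\in Y^\ep$ satisfies
\begin{align*}
e^{n(\lambda+2\delta)}\|P_\om y\|&\le\|P_{\sigma^n\om}B_0y\|
\le n\big(\|By\|+\|B-B_0\|\big)\le2ne^{n(\lambda+\delta)},\\
\|Q_{\sigma^n\om}By\|&\le\|B_0Q_\om y\|+n\|B-B_0\|
\le2ne^{n(\lambda-2\delta)}\le2ne^{-n\delta}\|By\| .
\end{align*}
The first line says that $P_\om$ has norm at most $2ne^{-n\delta}$ on
$Y_i^\ep(\oom)$. The second gives the same bound for $Q_{\sigma^n\om}$ on
$BY_i^\ep(\oom)=Y_i^\ep(\bar\sigma^n\oom)$. Since $\bar\sigma$ preserves
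$\bar\PP$, we conclude that
\[
\eta:=\big\|(P_\om+Q_\om)|_{Y_i^\ep(\oom)}\big\|\to0\quad\text{in probability.}
\]

Now $y-P_\om y-Q_\om y\in Y_i(\om)$, so each unit vector of $Y_i^\ep(\oom)$ lies
within $\eta$ of $Y_i(\om)$. Both spaces have dimension $d$, and their largest
principal angle $\psi\in[0,\frac\pi2]$ therefore satisfies $\sin\psi\le\eta$.
Hence $\angle(Y_i^\ep(\oom),Y_i(\om))=2\sin\frac\psi2\le\sqrt2\,\eta$, which
tends to $0$ in probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFGTQ}
J.~Atnip, G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas.
Universal gap growth for Lyapunov exponents of perturbed matrix products.
arXiv:2312.03181.

\bibitem{BP}
L.~Backes and M.~Poletti.
Continuity of Lyapunov exponents is equivalent to continuity of Oseledets
subspaces. arXiv:1511.08423.

\bibitem{Bochi}
J.~Bochi. Genericity of zero Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems}, 22:1667--1696, 2002.

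\bibitem{BochiViana}
J.~Bochi and M.~Viana.
The Lyapunov exponents of generic volume-preserving and symplectic maps.
\emph{Ann. of Math.}, 161:1423--1485, 2005.

\bibitem{Crimmins}
H.~Crimmins.
Stability of hyperbolic Oseledets splittings for quasi-compact operator
cocycles. arXiv:1912.03008.

\bibitem{FGTQ15}
G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas.
Stochastic stability of Lyapunov exponents and Oseledets splittings for
semi-invertible matrix cocycles.
\emph{Comm. Pure Appl. Math.}, 68:2052--2081, 2015.

\bibitem{FGTQ19}
G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas.
Hilbert space Lyapunov exponent stability.
\emph{Trans. Amer. Math. Soc.}, 372:2357--2388, 2019.
Numbered references are to arXiv:1703.04841.

\bibitem{GTQ14}
C.~Gonz\'alez-Tokman and A.~Quas.
A semi-invertible operator Oseledets theorem.
\emph{Ergodic Theory Dynam. Systems}, 34:1230--1272, 2014.
Numbered references are to arXiv:1105.5609.

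\bibitem{GTQ15}
C.~Gonz\'alez-Tokman and A.~Quas.
A concise proof of the multiplicative ergodic theorem on Banach spaces.
\emph{J. Mod. Dyn.}, 9:237--255, 2015.

\bibitem{GTQ21}
C.~Gonz\'alez-Tokman and A.~Quas.
Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator
cocycles. \emph{J. Eur. Math. Soc.}, 23:3419--3457, 2021.

\bibitem{Herman}
M.~R. Herman.
Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples
montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore
de dimension 2. \emph{Comment. Math. Helv.}, 58:453--502, 1983.

\bibitem{LY}
F.~Ledrappier and L.-S. Young. Stability of Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems}, 11:469--484, 1991.

\bibitem{Lindeberg}
J.~W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\emph{Math. Z.}, 15:211--225, 1922.

\bibitem{Ochs}
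G.~Ochs.
Stability of Oseledets spaces is equivalent to stability of Lyapunov exponents.
\emph{Dynam. Stability Systems}, 14:183--201, 1999.

\bibitem{Ruelle}
D.~Ruelle. Characteristic exponents and invariant manifolds in Hilbert space.
\emph{Ann. of Math.}, 115:243--290, 1982.

\bibitem{Young}
L.-S. Young. Random perturbations of matrix cocycles.
\emph{Ergodic Theory Dynam. Systems}, 6:627--637, 1986.

\end{thebibliography}
\end{document}
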